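\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[A short proof of Green's regularity lemma]{A short proof of Green's regularity lemma in abelian groups, with applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Green's regularity lemma says that a subset of a finite abelian group is Fourier uniform on almost every translate of a suitable smoothed Bohr neighbourhood.

We give a short proof of the lemma in its original form, with a slightly better bound. We construct no partition, and we never need a Bohr neighbourhood to be approximately translation invariant.

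The proof yields a stronger kind of uniformity at no extra cost. From this we quickly recover the arithmetic removal lemma and Roth's theorem with popular differences.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Szemer\'edi's regularity lemma \cite{Sze} cuts a graph into boundedly many pieces, most pairs of which look random. Green \cite[\S 5]{Gre} found a counterpart for subsets of an arbitrary finite abelian group, in which the pieces are replaced by the translates of two smoothed Bohr neighbourhoods. The purpose of this paper is to give a short proof of his theorem. The statement needs some notation and appears as Theorem \ref{main}. We keep Green's cutoffs and his definition of regularity. For $k$ sets we obtain a tower of height $2^8k\epsilon^{-3}$, where he has $2^{11}k^2\epsilon^{-3}$.

Green drew two principal consequences from the lemma, and we reprove both. The second answered a question of Bergelson, Host and Kra \cite{BHK}.

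\begin{theorem}[Removal lemma]\label{removal}
For every $k\geq 3$ and $\kappa\in(0,1]$ there is $\delta>0$ with the following property. If $A_1,\dots,A_k$ are subsets of an abelian group of order $N$, and at most $\delta N^{k-1}$ tuples in $A_1\times\dots\times A_k$ have sum zero, then all such tuples can be destroyed by deleting at most $2\kappa N$ elements from each $A_i$.
\end{theorem}

\begin{theorem}[Popular differences]\label{popular}
Let $\epsilon>0$ and let $N$ be sufficiently large in terms of $\epsilon$. Let $A$ be a set of size $\alpha N$, either in an abelian group of odd order $N$ or in $\{1,\dots,N\}$. Then for some $t\neq0$ there are at least $(\alpha^3-\epsilon)N$ values of $x$ with $x,x+t,x+2t\in A$.
\end{theorem}

The original proof of the regularity lemma is an energy increment. It relies on Bourgain's idea \cite{Bou99} that a Bohr neighbourhood is hardly changed by convolution with a much smaller one, and it begins with doubling bounds, tail estimates and a list of nine properties of the cutoffs. The iteration then splits into three cases, one of which needs a covering argument.

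The closest earlier work to ours is Tao's spectral proof of the graph lemma \cite{Tao12} (see also \cite{FK,Szeg}). Tao observed that for a Cayley graph it essentially gives Green's lemma; compare \cite[\S1]{FP}. One first finds, by the pigeonhole principle, a long stretch of the spectrum with little mass. One then splits into structured, small and uniform parts, builds a partition on whose cells the leading eigenvectors are nearly constant, and estimates the three parts separately. The result is a partition, and more work is needed to reach a statement about translates of Green's cutoffs. Three-part decompositions of functions on $\{1,\dots,N\}$ are proved in \cite{GT10,Ebe}. The recent proofs of Green's lemma in \cite{CF,DGKR} treat groups of bounded exponent, where subgroups are available.

We take the pigeonhole step from Tao's argument. Pigeonholing between frequency ranges goes back at least to Bourgain \cite{Bou86}, and Tao's proof of Roth's theorem \cite{Tao14} is in a similar spirit. The remaining steps are replaced by two observations.

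First, both of Green's regularity conditions concern averages of differences $A(x+u)-A(x+v)$, where $u$ and $v$ are short random steps. So no part of $A$ has to be nearly constant anywhere. Almost periodicity in mean square, in the manner of Bogolyubov \cite{Bog}, is enough. A single application of Parseval's identity then deals with the structured part and the small part together, for both conditions.

Second, all we need to know about a cutoff is that it is spread out and that a random step drawn from it is short on average. Green's cutoff is a Gibbs measure, so the second fact follows from the first by Jensen's inequality.

The whole proof consists of Lemmas \ref{cutoff} and \ref{uniform} and Proposition \ref{key}. Nothing is quoted beyond Fourier inversion, Parseval's identity and elementary inequalities.

We end the introduction with notation. Throughout, $G$ is a finite abelian group with $N$ elements, $G^*$ is its group of characters, and sets are identified with their indicator functions. We write $\E_x$ for the uniform average over $x\in G$, and $\E$ for expectation over the random variables in play. We put $\widehat f(\gamma)=\E_xf(x)\overline{\gamma(x)}$, so that $f=\sum_\gamma\widehat f(\gamma)\gamma$ and $\E_x|f(x)|^2=\sum_\gamma|\widehat f(\gamma)|^2$. Convolution is $f*g(x)=\sum_yf(y)g(x-y)$. Finally $W(1)=2$, $W(j+1)=2^{W(j)}$, and $W(t)=W(\lceil t\rceil)$ for real $t>0$.

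\section{The model case $(\Z/2\Z)^n$}\label{sec2}

This section shows the shape of the argument and is not used later. Let $A\subseteq G=(\Z/2\Z)^n$. Suppose that $R\subseteq S\subseteq G^*$, that $\sum_{\gamma\in S\setminus R}|\widehat A(\gamma)|^2\leq\theta$, and that $|\widehat A|\leq\rho$ outside $S$. Let $H$ be the common kernel of the characters in $R$, and put $g=\sum_{\gamma\in S}\widehat A(\gamma)\gamma$. If the character $\xi$ is nontrivial on $H$, and $y$ is uniform on $H$, then
\[
|\E A(x+y)\xi(y)|\leq\big(\E|g(x+y)-g(x)|^2\big)^{1/2}+2^{|R|}\rho,
\]
because at most $2^{|R|}$ Fourier coefficients of $A-g$ survive the averaging. By Parseval's identity, the first term on the right has mean square at most $4\theta$ as $x$ varies. Thus $A$ is uniform on most cosets of $H$, provided that $\theta$ and $2^{|R|}\rho$ are small.

The two estimates reflect two features of $H$: it is large, and the characters in $R$ are equal to $1$ on it. We shall see that approximate forms of these features suffice, with no substitute for closure under addition.

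\section{Smoothed Bohr neighbourhoods}\label{sec3}

For a nonempty set $R\subseteq G^*$ put $\|x\|_R=\max_{\gamma\in R}|\arg\gamma(x)|/2\pi$, with arguments taken in $(-\pi,\pi]$. This is symmetric and subadditive, and $|\gamma(x)-1|\leq2\pi\|x\|_R$ for $\gamma\in R$. For $\delta>0$ define probability measures on $G$ by
\[
\beta_{R,\delta}(x)=\frac{e^{-\|x\|_R/\delta}}{Z},\quad\text{where } Z=\sum_xe^{-\|x\|_R/\delta},\qquad\psi_{R,\delta}=\beta_{R,\delta}*\beta_{R,\delta}.
\]
These are exactly the cutoffs of \cite[\S4]{Gre}, where $e^{-\|x\|_R/\delta}$ is written as the integral $\int_{\|x\|_R}^\infty\delta^{-1}e^{-t/\delta}\,dt$. As in \cite{GT17}, it is convenient to work with random variables. Since $\beta_{R,\delta}$ is symmetric, $\psi_{R,\delta}$ is the law of $z-z'$ for independent $z,z'$ with law $\beta_{R,\delta}$, and $f*\psi_{R,\delta}(x)=\E f(x+z-z')$.

\begin{lemma}\label{cutoff}
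Let $m\geq64$ be an integer, let $1\leq|R|\leq m$ and let $m^{-6}\leq\delta\leq m^{-4}$. If $z$ has law $\beta=\beta_{R,\delta}$, then
\[
\max_x\beta(x)\leq 2^{m^2}/N\qquad\text{and}\qquad\E\|z\|_R\leq m^{-2}.
\]
\end{lemma}

\begin{proof}
Cut the unit circle into $m^6$ equal arcs, and classify $x\in G$ according to the arcs containing $\gamma(x)$, $\gamma\in R$. Some class has at least $m^{-6m}N$ members. Subtracting one member from all of them gives that many points with $\|x\|_R\leq m^{-6}\leq\delta$. Hence $Z\geq e^{-1}m^{-6m}N\geq2^{-m^2}N$, which gives the first bound. The second follows from Jensen's inequality:
\[
\exp\big(\E\|z\|_R/\delta\big)\leq\E\exp\big(\|z\|_R/\delta\big)=N/Z\leq2^{m^2}.\qedhere
\]
\end{proof}

The next lemma is standard. It says that a spread-out measure cannot detect a function whose Fourier coefficients are all very small.

\begin{lemma}\label{uniform}
Let $z,z'$ be independent, with a common law $\beta$ satisfying $\beta\leq K/N$. Let $h,a,b:G\to\mathbb{C}$ with $|a|,|b|\leq1$. Then for every $x\in G$,
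\[
|\E\, h(x+z-z')a(z)b(z')|\leq K\max_\gamma|\widehat h(\gamma)|.
\]
\end{lemma}

\begin{proof}
The expectation equals $\sum_\gamma\widehat h(\gamma)\gamma(x)\,\E[a(z)\gamma(z)]\,\E[b(z')\overline{\gamma(z')}]$. By Parseval's identity, $\sum_\gamma|\E\,a(z)\gamma(z)|^2=N\sum_t|a(t)|^2\beta(t)^2\leq K$, and likewise for $b$. Now apply the Cauchy--Schwarz inequality.
\end{proof}

\section{The regularity lemma}\label{sec4}

Given $R$ and two radii $\eta_1,\eta_2$, write $\beta_l=\beta_{R,\eta_l}$ and $\psi_l=\psi_{R,\eta_l}$ for $l=1,2$. For a set $A\subseteq G$, write $\alpha_l=A*\psi_l$ for its local densities. The following is Green's definition \cite[Definition 5.1]{Gre}, with the Fourier transform written out. In it, $k$ is the number of sets under consideration.

\begin{definition}[Regularity]\label{regular}
Let $\epsilon>0$ and $\eta\in(0,1)$, and take $\eta_1=\eta$ and $\eta_2=2^{-40}\epsilon^6\eta/(|R|k^4)$. A point $x\in G$ is an \emph{$\epsilon$-regular value} for $A$ if
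\begin{enumerate}
\item[(i)] $\sum_y\big(\alpha_2(x+y)-\alpha_1(x)\big)^2\psi_1(y)\leq\epsilon^2$, and
\item[(ii)] $\big|\sum_y\big(A(x+y)-\alpha_2(x)\big)\psi_2(y)\gamma(y)\big|\leq\epsilon$ for all $\gamma\in G^*$.
\end{enumerate}
The pair $(R,\eta)$ is \emph{$\epsilon$-regular} for $A$ if fewer than $\epsilon N$ points fail to be $\epsilon$-regular values.
\end{definition}

\begin{theorem}[Green's regularity lemma]\label{main}
Let $k\geq1$, $\epsilon>0$ and $A_1,\dots,A_k\subseteq G$. Some pair $(R,\eta)$ with $|R|\leq W(2^8k\epsilon^{-3})$ and $\eta\geq1/W(2^8k\epsilon^{-3})$ is $\epsilon$-regular for every $A_i$.
\end{theorem}

It is no harder to prove the theorem with (ii) replaced by the following condition, in which $z,z'$ are independent with law $\beta_2$:
\begin{enumerate}
\item[(ii$'$)] $\big|\E\big(A(x+z-z')-\alpha_2(x)\big)a(z)b(z')\big|\leq\epsilon$ for all $a,b:G\to\mathbb{C}$ with $|a|,|b|\leq1$.
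\end{enumerate}
Taking $a=\gamma$ and $b=\overline\gamma$ gives (ii). We can also allow the two radii to be unrelated.

\begin{proposition}\label{key}
Let $0<\epsilon\leq1$, let $A_1,\dots,A_k\subseteq G$, let $\gamma_1\in G^*$ and put $J=\lceil2^6k\epsilon^{-3}\rceil$. There are an integer $m$ with $W(J)\leq m\leq W(3J-2)$, and a set $R\ni\gamma_1$ of at most $m$ characters, with the following property. For any $\eta_1,\eta_2\in[m^{-6},m^{-4}]$ and each $A=A_i$, fewer than $\epsilon N$ points $x$ violate \emph{(i)} or \emph{(ii$'$)}.
\end{proposition}

All the numerical inequalities below hold with room to spare, because
\begin{equation}\label{large}
m\geq W(J)\geq 2^J\geq J^7\geq2^{40}k^4\epsilon^{-6}.
\end{equation}

\begin{proof}
\emph{Choice of $R$.} Give each character the weight $w(\gamma)=\sum_i|\widehat{A_i}(\gamma)|^2$. The total weight is at most $k$. List the characters other than $\gamma_1$ as $\gamma_2,\dots,\gamma_N$ in order of decreasing weight, and let $R_j=\{\gamma_n:n\leq\min(W(j),N)\}$. The $J$ sets $R_{j+2}\setminus R_j$ with $j=J,J+2,\dots,3J-2$ are disjoint, so one of them has weight at most $k/J\leq\epsilon^3/64$. For this $j$ put $m=W(j)$, $R=R_j$ and $S=R_{j+2}$.

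Fix $A=A_i$ and the two radii, and write
\[
A=g+h,\qquad g=\sum_{\gamma\in S}\widehat A(\gamma)\gamma.
\]

\emph{The function $h$ is negligible everywhere.} A character outside $S$ has weight at most $k/W(j+2)=k2^{-2^m}$. So by Lemmas \ref{cutoff} and \ref{uniform}, if $z,z'$ are independent and both have law $\beta_1$ or both have law $\beta_2$, then
\begin{equation}\label{hsmall}
|\E\,h(x+z-z')a(z)b(z')|\leq2^{m^2}\big(k2^{-2^m}\big)^{1/2}\leq\epsilon/4
\end{equation}
for all $x$ and all $|a|,|b|\leq1$. In particular $|h*\psi_1|,|h*\psi_2|\leq\epsilon/4$.

\emph{The function $g$ is almost periodic.} We have $|\gamma(t)-1|^2\leq2|\gamma(t)-1|\leq4\pi\|t\|_R$ for $\gamma\in R$, and $|\gamma(t)-1|^2\leq4$ for $\gamma\in S\setminus R$. Hence, for all $u,v\in G$,
\begin{equation}\label{gsmooth}
\E_x|g(x+u)-g(x+v)|^2=\sum_{\gamma\in S}|\widehat A(\gamma)|^2|\gamma(u-v)-1|^2\leq4\pi\|u-v\|_R+\frac{\epsilon^3}{16}.
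\end{equation}
Let $y_1,y_1'$ have law $\psi_1$ and let $y_2,y_2'$ have law $\psi_2$, all four being independent. Put
\[
D(x)=\E|g(x+y_1+y_2)-g(x+y_1')|^2+\E|g(x+y_2)-g(x+y_2')|^2.
\]
By Lemma \ref{cutoff}, each of the four variables has $\E\|y\|_R\leq2m^{-2}$. So \eqref{gsmooth} gives
\[
\E_xD(x)\leq40\pi m^{-2}+\epsilon^3/8<\epsilon^3/4,
\]
and fewer than $\epsilon N$ points have $D(x)>\epsilon^2/4$.

\emph{Every other point is regular.} Suppose that $D(x)\leq\epsilon^2/4$. For (i), note that
\[
\alpha_2(x+y_1)-\alpha_1(x)=\E\big[A(x+y_1+y_2)-A(x+y_1')\bigm| y_1\big].
\]
The contribution of $h$ has modulus at most $\epsilon/2$, by \eqref{hsmall}. The contribution of $g$ has mean square at most $D(x)\leq\epsilon^2/4$, by Cauchy--Schwarz. The triangle inequality in $L^2(\psi_1)$ gives (i).

For (ii$'$), take $y_2=z-z'$ with $y_2'$ independent of $(z,z')$. The expectation to be bounded is then
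\[
\E\big(A(x+y_2)-A(x+y_2')\big)a(z)b(z').
\]
Again $h$ contributes at most $\epsilon/2$ in modulus, by \eqref{hsmall}, and $g$ contributes at most $D(x)^{1/2}\leq\epsilon/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\epsilon>1$ then every point is regular, so we may take $\eta=1/2$ and let $R$ consist of one character. Otherwise take $m$ and $R$ from Proposition \ref{key} and put $\eta=m^{-4}$. By \eqref{large} and $|R|\leq m$, the radius $\eta_2$ of Definition \ref{regular} lies in $[m^{-6},m^{-4}]$. So $(R,\eta)$ is $\epsilon$-regular for every $A_i$. Finally $|R|$ and $1/\eta$ are at most $m^4\leq2^m\leq W(3J)$, and $3J\leq2^8k\epsilon^{-3}$.
\end{proof}

\section{The counting lemma}\label{sec5}

With (ii$'$) in hand, one radius suffices for the applications. From now on we use Proposition \ref{key} with $\eta_1=\eta_2=m^{-4}$ and write $\beta,\psi$ for the cutoffs. The variables $z_1,z_2,\dots$ are independent with law $\beta$. We call $x$ \emph{good} for $A$ if it satisfies (ii$'$).

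We parametrise zero-sum tuples by cycles, as Kr\'al', Serra and Vena \cite{KSV} did in deducing Theorem \ref{removal} from the removal lemma for directed graphs. The usual telescoping argument for graphs then applies.

\begin{proposition}[Counting lemma]\label{count}
Let $k\geq3$ and suppose that $x_i$ is good for $A_i$, for $i=1,\dots,k$. Then, with $z_{k+1}$ read as $z_1$,
\[
\Big|\E\prod_{i=1}^kA_i(x_i+z_i-z_{i+1})-\prod_{i=1}^kA_i*\psi(x_i)\Big|\leq k\epsilon.
\]
\end{proposition}

\begin{proof}
Replace the factors $A_i(x_i+z_i-z_{i+1})$ by the constants $A_i*\psi(x_i)$ one at a time. At the $i$th step, condition on all variables except $z_i$ and $z_{i+1}$. Since $k\geq3$, no other factor involves both of them. So the product of the other factors has the form $a(z_i)b(z_{i+1})$ with $|a|,|b|\leq1$, and by (ii$'$) the step costs at most $\epsilon$.
\end{proof}

\section{Sets with few zero-sum tuples}\label{sec6}

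Both applications use a positivity argument from \cite[\S7]{Gre}. If $T\subseteq G$ and $u,u'$ are independent with the same law, then
\begin{equation}\label{pos}
\E_x\E\,T(x)T(x+u-u')=\E_x\big(\E\,T(x+u)\big)^2\geq(|T|/N)^2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{removal}]
Apply Proposition \ref{key} with $\epsilon=\kappa^k/2k$. Delete from $A_i$ the points which are not good for $A_i$, and also the set $T$ of those $x\in A_i$ with $A_i*\psi(x)\leq\kappa$. Since $T*\psi\leq\kappa$ on $T$, \eqref{pos} gives $(|T|/N)^2\leq\kappa|T|/N$. So at most $\epsilon N+\kappa N\leq2\kappa N$ points are deleted.

Suppose that a zero-sum tuple $(x_1,\dots,x_k)$ survives. The random tuple with entries $x_i+z_i-z_{i+1}$ also has sum zero. By Proposition \ref{count}, it lies in $A_1\times\dots\times A_k$ with probability at least $\kappa^k-k\epsilon=k\epsilon$. Given $z_1$, this tuple determines $z_2,\dots,z_k$, so by Lemma \ref{cutoff} it takes any one value with probability at most $(2^{m^2}/N)^{k-1}$. Hence $A_1\times\dots\times A_k$ contains at least $k\epsilon2^{-km^2}N^{k-1}$ zero-sum tuples. This is impossible if $\delta=\epsilon2^{-kW(3J)^2}$, a number depending only on $k$ and $\kappa$.
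\end{proof}

Applying the theorem to $A$, $A$ and $-A$ in $\Z/2N\Z$ shows, as in \cite{Gre}, that a set $A\subseteq\{1,\dots,N\}$ with $o(N^2)$ solutions of $x+y=z$ becomes sum-free after $o(N)$ deletions.

\section{Popular differences}\label{sec7}

Here we follow Green's deduction, with Proposition \ref{count} in place of his counting lemma.

\begin{proof}[Proof of Theorem \ref{popular}]
We may assume that $\alpha>0$ and $\epsilon\leq1/10$, and it suffices to prove the result with $10\epsilon$ in place of $\epsilon$.

First let $G$ have odd order. Apply Proposition \ref{key} to $A$ and $B=\{-2x:x\in A\}$, with any $\gamma_1$. Put
\[
p(x)=A*\psi(x),\qquad q(x)=B*\psi(-2x)=\E A\big(x+\tfrac12(z_3-z_4)\big).
\]
Then $\E_xq=\alpha$. Also $\E_xpq\geq\alpha^2$, by \eqref{pos} with $u=z_2+\frac12z_3$ and $u'=z_1+\frac12z_4$. So Cauchy--Schwarz gives $\E_xp^2q\geq(\E_xpq)^2/\E_xq\geq\alpha^3$.

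For all but at most $2\epsilon N$ values of $x$, Proposition \ref{count} applies to the sets $A,B,A$ at the points $x,-2x,x$. It gives
\[
\E\,A(x+z_1-z_2)\,A\big(x+\tfrac12(z_3-z_2)\big)\,A(x+z_3-z_1)\geq p(x)^2q(x)-3\epsilon.
\]
The three arguments form a progression with difference $t=\frac12(z_2+z_3)-z_1$. Write $P(t)=\E_xA(x)A(x+t)A(x+2t)$. Averaging over $x$, we obtain $\E P(t)\geq\alpha^3-5\epsilon$.

By Lemma \ref{cutoff}, the event $t=0$ has probability at most $2^{m^2}/N$, and the event $\|2t\|_R>\epsilon$ has probability at most $4m^{-2}/\epsilon$. Both bounds are at most $\epsilon$ when $N$ is large. So some $t\neq0$ satisfies $\|2t\|_R\leq\epsilon$ and $P(t)\geq\alpha^3-7\epsilon$. This settles the case of groups.

Now let $A\subseteq\{1,\dots,N\}$. Let $M$ be whichever of $N$ and $N+1$ is odd, and run the argument in $\Z/M\Z$ with the character defined by $\gamma_1(2x)=e^{2\pi ix/M}$. The resulting $t$ is represented by an integer with $0<|t|\leq\epsilon M$, so at most $2\epsilon M$ progressions with difference $t$ wrap around. At least $((\alpha N/M)^3-9\epsilon)M$ progressions of integers remain, and this is at least $(\alpha^3-10\epsilon)N$ for large $N$.
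\end{proof}

\section{Miscellaneous remarks}\label{sec8}

\noindent\textit{I. Other cutoffs.} The proof of Proposition \ref{key} uses nothing about $\beta_1$ and $\beta_2$ except their symmetry and the two conclusions of Lemma \ref{cutoff}. The same $R$ therefore works for all symmetric probability measures with those two properties. These include the uniform measure on $\{x:\|x\|_R\leq\delta\}$ for every $\delta\in[m^{-6},m^{-4}]$, whether or not this Bohr set is regular in the sense of \cite{Bou99}. The sets $A_i$ may also be replaced by functions from $G$ to $[0,1]$, with no change to the proof.

\medskip
\noindent\textit{II. Bounds.} Green showed that towers cannot be avoided in the subgroup form of the lemma for $(\Z/2\Z)^n$. Hosseini, Lovett, Moshkovitz and Shapira \cite{HLMS} raised the lower bound on the height to order $\epsilon^{-1}$. Our proofs of Theorems \ref{removal} and \ref{popular} give towers of polynomial height, as Green's do. Logarithmic height is known for both, by the longer arguments of Fox \cite{Fox} and of Fox, Pham and Zhao \cite{FPZ} respectively.

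\begin{thebibliography}{99}

\bibitem{BHK} V. Bergelson, B. Host and B. Kra, \emph{Multiple recurrence and nilsequences}, Invent. Math. \textbf{160} (2005), 261--303.

\bibitem{Bog} N. N. Bogolyubov, \emph{Sur quelques propri\'et\'es arithm\'etiques des presque-p\'eriodes}, Ann. Chaire Phys. Math. Kiev \textbf{4} (1939), 185--205.

\bibitem{Bou86} J. Bourgain, \emph{A Szemer\'edi type theorem for sets of positive density in $\mathbb{R}^k$}, Israel J. Math. \textbf{54} (1986), 307--316.

\bibitem{Bou99} J. Bourgain, \emph{On triples in arithmetic progression}, Geom. Funct. Anal. \textbf{9} (1999), 968--984.

\bibitem{CF} G. Carenini and L. Franchi, \emph{A unified abstract regularity lemma}, arXiv:2606.06192.

\bibitem{DGKR} S. Datta, A. Ghosh, C. Kayal and M. Roy, \emph{Constructive arithmetic regularity for abelian groups}, arXiv:2610.26368.

\bibitem{Ebe} S. Eberhard, \emph{The abelian arithmetic regularity lemma}, arXiv:1606.09303.

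\bibitem{Fox} J. Fox, \emph{A new proof of the graph removal lemma}, Ann. of Math. \textbf{174} (2011), 561--579.

\bibitem{FP} J. Fox and H. T. Pham, \emph{Popular progression differences in vector spaces}, arXiv:1708.08482.

\bibitem{FPZ} J. Fox, H. T. Pham and Y. Zhao, \emph{Tower-type bounds for Roth's theorem with popular differences}, arXiv:2004.13690.

\bibitem{FK} A. Frieze and R. Kannan, \emph{A simple algorithm for constructing Szemer\'edi's regularity partition}, Electron. J. Combin. \textbf{6} (1999), R17.

\bibitem{Gre} B. Green, \emph{A Szemer\'edi-type regularity lemma in abelian groups, with applications}, Geom. Funct. Anal. \textbf{15} (2005), 340--376; arXiv:math/0310476.

\bibitem{GT10} B. Green and T. Tao, \emph{An arithmetic regularity lemma, an associated counting lemma, and applications}, in: An irregular mind, Bolyai Soc. Math. Stud. \textbf{21} (2010), 261--334.

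\bibitem{GT17} B. Green and T. Tao, \emph{New bounds for Szemer\'edi's theorem, III: A polylogarithmic bound for $r_4(N)$}, arXiv:1705.01703.

\bibitem{HLMS} K. Hosseini, S. Lovett, G. Moshkovitz and A. Shapira, \emph{An improved lower bound for arithmetic regularity}, arXiv:1405.4409.

\bibitem{KSV} D. Kr\'al', O. Serra and L. Vena, \emph{A combinatorial proof of the removal lemma for groups}, J. Combin. Theory Ser. A \textbf{116} (2009), 971--978.

\bibitem{Szeg} B. Szegedy, \emph{Limits of kernel operators and the spectral regularity lemma}, European J. Combin. \textbf{32} (2011), 1156--1167.

\bibitem{Sze} E. Szemer\'edi, \emph{Regular partitions of graphs}, Colloq. Internat. CNRS \textbf{260} (1978), 399--401.

\bibitem{Tao12} T. Tao, \emph{The spectral proof of the Szemer\'edi regularity lemma}, What's new (blog), 2012.

\bibitem{Tao14} T. Tao, \emph{A proof of Roth's theorem}, What's new (blog), 2014.

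\end{thebibliography}

\end{document}
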